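# Generic affine Springer fibers and the total cohomology of Springer fibers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yun proved that the invariant top cohomology $E_\gamma$ of an affine Springer fiber with nilpotent reduction $e$ contains, as a Weyl group module, the image of $H^*(\mathcal B)\to H^*(\mathcal B_e)$. For generic lifts of distinguished nilpotent elements, in all types, we replace this bound by an isomorphism: the monodromy invariants in $E_\gamma$ are exactly $H^*(\mathcal B_e)^{A_e}$, as a module over the affine Weyl group. This is the relation observed by Lusztig in examples, with a necessary correction for monodromy. For arbitrary nilpotent orbits we prove a two-sided bound and an exact formula in families.

## 1. Introduction

### 1.1. Notation

Let $G$ be a simply connected almost simple group over $\mathbb C$. Fix a maximal torus and Borel subgroup $T\subset B$. Let $\mathfrak n$ be the nilradical of $\operatorname{Lie}B$, and put $\mathcal B=G/B$, $\Lambda=X_*(T)$ and $\widetilde W=\Lambda\rtimes W$. Put
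$$F=\mathbb C((t)),\qquad K=G[[t]],\qquad \mathfrak k=\mathfrak g[[t]],\qquad \mathfrak u=\mathfrak n+t\mathfrak k .$$
Let $I\subset K$ be the Iwahori subgroup, $\mathrm{Fl}=G(F)/I$ and $\mathrm{Gr}=G(F)/K$. All coefficients are complex.

For a regular semisimple, topologically nilpotent $\gamma\in\mathfrak g(F)$, the affine Springer fiber
$$\mathrm{Fl}_\gamma=\{gI:\mathrm{Ad}(g)^{-1}\gamma\in\mathfrak u\}$$
has pure dimension $d_\gamma$ [KL]. Let $A_\gamma$ be the component group of the centralizer of $\gamma$ in the loop group, and set
$$E_\gamma=H^{2d_\gamma}(\mathrm{Fl}_\gamma)^{A_\gamma},\qquad E'_\gamma=\operatorname{Im}\big(\mathrm{Sym}^{d_\gamma}H^2(\mathrm{Fl})\to E_\gamma\big).$$
These are finite-dimensional $\widetilde W$-modules [L1]. A nilpotent orbit $\mathcal O$ is a *reduction type* of $\gamma$ if $\gamma$ is conjugate into $\mathcal O+t\mathfrak k$.

For $e\in\mathcal O$, let $\mathcal B_e$ be the Springer fiber, $d_{\mathcal O}=\dim\mathcal B_e$ and $A_e=\pi_0(G_e)$. Put $\partial\mathcal O=\overline{\mathcal O}\setminus\mathcal O$ and
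$$H_{\mathcal O}=H^*(\mathcal B_e)^{A_e},\qquad H'_{\mathcal O}=\operatorname{Im}\big(H^*(\mathcal B)\to H_{\mathcal O}\big).$$

Let $S=\mathrm{Sym}(\mathfrak t^*)$, with completion $\widehat S$. For $\lambda\in\Lambda$ put $\iota(\lambda)=\sum_\alpha\langle\alpha,\lambda\rangle\alpha$, summed over all roots. The map $\lambda\mapsto\exp\iota(\lambda)$ identifies $\widehat S$ with the completion of $\mathbb C[\Lambda]$ at its augmentation ideal $\mathfrak m$. Hats on modules denote this completion.

In this way every finite-dimensional graded $S\rtimes W$-module, such as $H_{\mathcal O}$, is a $\widetilde W$-module. Rescaling $\iota$ by a nonzero constant does not change its isomorphism class.

### 1.2. Previous results

The best general result is due to Yun [Y2]. If $\mathcal O$ is a reduction type of $\gamma$, then an associated graded of $E'_\gamma$ surjects onto $H'_{\mathcal O}$ as a $W$-module.

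Yun was motivated by Lusztig's observation, in examples, that $E_\gamma\cong H_{\mathcal O}$ when $\gamma$ is a generic lift of $e$. Lusztig made a prediction of this kind for distinguished $e$ (see [Y2, §1.2], which refers to [L2]). Exact results are known in the following cases.

- $t^{-1}\gamma$ is integral (Tsai [Ts], Yun [Y2]).
- $G$ has type $A$ (Kivinen–Tsai [KT], Yun [Y2]).
- $d_\gamma=1$ (Kazhdan–Lusztig [KL]).
- $\gamma$ is a generic lift of a distinguished $e$ with $d_{\mathcal O}=2$, in type $D_n$ ($n\ge6$), $E_7$ or $E_8$ (Lusztig [L3]).

Boixeda Alvarez and Hoang [BH] describe $\mathrm{Fl}_\gamma$ for certain lifts of elements regular in a Levi subalgebra. Their method reduces questions to the elliptic case, which is where generic lifts of distinguished elements lie.

### 1.3. New results

Fix $\mathcal O$ and put $\Omega=\mathcal O+t\mathfrak k$. Everything above is defined over $\overline{\mathbb Q}$. Call $\gamma\in\Omega$ *generic* if every polynomial relation over $\overline{\mathbb Q}$ among its Taylor coefficients holds on all of $\Omega$. A very general lift of any $e\in\mathcal O$ is $G$-conjugate to a generic element.

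Let $\Gamma$ be the group of automorphisms of $\mathbb C$ fixing $\overline{\mathbb Q}$ and $\gamma$. It permutes the components of $\mathrm{Fl}_\gamma$ and so acts on $E_\gamma$. This is the monodromy of the family of affine Springer fibers over $\Omega$.

**Theorem A.** *Let $\gamma\in\mathcal O+t\mathfrak k$ be generic.*

1. *For every $\mathcal O$ there is an injection of $\widetilde W$-modules $E_\gamma^\Gamma\hookrightarrow H_{\mathcal O}$. It maps $E'_\gamma$ isomorphically onto $H'_{\mathcal O}$. In particular, Yun's surjection is bijective.*
2. *If $\mathcal O$ is distinguished, then*
$$E_\gamma^\Gamma\cong H^*(\mathcal B_e)^{A_e}\quad\text{as }\widetilde W\text{-modules}.$$
*Thus all of $H_{\mathcal O}$ is a direct summand of $E_\gamma$. The number of components of $\mathrm{Fl}_\gamma$ modulo $A_\gamma$ and monodromy is the Euler characteristic of $\mathcal B_e/A_e$.*

In (2), neither the $\Gamma$-invariants nor the hypothesis "distinguished" can be dropped (§7).

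Theorem A comes from an exact formula valid for all orbits. The irreducible components of the family
$$\{(\gamma,gI)\in\Omega\times\mathrm{Fl}:\mathrm{Ad}(g)^{-1}\gamma\in\mathfrak u\}$$
form a basis of a $\widetilde W$-module $Z_{\mathcal O}$ (§§3–4). Call a component *deep* if every $\gamma$ occurring in it has a reduction type in $\partial\mathcal O$. Let $M_{\mathcal O}$ be the quotient of $Z_{\mathcal O}$ by the span of the deep components.

**Theorem B.** *For every $\mathcal O$, the $\widehat S\rtimes W$-module $\widehat M_{\mathcal O}$ is isomorphic to the completion of the equivariant Borel–Moore homology $H^{G_e}_*(\mathcal B_e)$.*

Theorems A and B do not use the perverse filtration of [Y2], and their proofs are uniform in the type. In §8 we use that filtration to sharpen Yun's lower bound for arbitrary $\gamma$.

We work only over $\mathbb C$. We do not determine the non-invariant part of $E_\gamma$, and we do not decide for which orbits $H'_{\mathcal O}=H_{\mathcal O}$.

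The operators in §3 are affine versions of those of Joseph and Hotta [Jo, Ho]. Sorting the components of a Steinberg variety by their images goes back to Steinberg and to Lusztig's S-cells (see [FKV]). The main new step is in §5. We integrate the Chern character of the determinant bundle over each component, and we control the result by lifting it to a different family with the same image.

## 2. Results used

### 2.1. Classical Springer theory

Let $\pi:G\times^B\mathfrak n\to\mathcal N$ be the Springer resolution. We normalize the $W$-action so that $H_0(\mathcal B_e)$ is trivial. The trivial representation occurs in no other degree. For $\chi\in\operatorname{Irr}W$, the $\chi$-isotypic summand of $R\pi_*\mathbb C$ has support $\overline{\mathcal O}_\chi$ for a nilpotent orbit $\mathcal O_\chi$.

The variety $\mathfrak n\cap\mathcal O$ has pure dimension $\frac12\dim\mathcal O$, that is, codimension $d_{\mathcal O}$ in $\mathfrak n$. The closures of its components are the *orbital varieties* of $\mathcal O$. Their equivariant classes in $H^T_*(\mathfrak n)=S$ form a basis of an irreducible $W$-module $E_{\mathcal O}\subset S$, whose associated orbit is $\mathcal O$ [Jo, Ho, CG].

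Let $N\subset\mathcal N$ be closed and $G$-stable. The algebra $S\rtimes W=\mathrm{Ext}^*_G(R\pi_*\mathbb C,R\pi_*\mathbb C)$ acts on $H^G_*(\pi^{-1}N)=H^T_*(\mathfrak n\cap N)$. Springer fibers have no odd homology [DLP], so the long exact sequences of the orbit stratification break into short ones. Hence $H^T_*(\mathfrak n\cap N)$ embeds in $S$ as a homogeneous $W$-stable ideal $J_N$, and
$$\Delta_{\mathcal O}:=J_{\overline{\mathcal O}}/J_{\partial\mathcal O}\cong H_*^{G_e}(\mathcal B_e).$$

**Theorem 2.1** (Kato [K1]; [K2, Theorem 1.8 and Remark 1.9]).

(a) *Multiplication $S\otimes E_{\mathcal O}\to\Delta_{\mathcal O}$ is surjective. Its kernel is generated by the $\chi$-isotypic components with $\mathcal O_\chi\subset\partial\mathcal O$.*

(b) *The forgetful map $\Delta_{\mathcal O}\to H_*(\mathcal B_e)^{A_e}$ is surjective. Its kernel is generated by the $\chi$-isotypic components of $S^{>0}\Delta_{\mathcal O}$ with $\mathcal O_\chi=\mathcal O$.*

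If $e$ is distinguished, then $G_e^\circ$ is unipotent, so $\Delta_{\mathcal O}=H_*(\mathcal B_e)^{A_e}$.

### 2.2. The affine Springer action

For a simple reflection $s\in\widetilde W$, let $\alpha_s$ be the simple affine root and $P_s\supset I$ the corresponding parahoric subgroup. Let $x_s:\mathfrak u\to\mathbb C$ be the coordinate along $\alpha_s$. Its kernel $\mathfrak u_s$ is $P_s$-stable.

Let $p:\mathrm{Fl}\to G(F)/P_s$ be the natural $\mathbb P^1$-bundle. On $\mathrm{Fl}_\gamma$, the expression $x_s(\mathrm{Ad}(g)^{-1}\gamma)$ is a section of the relative cotangent bundle of $p$. Its zero set is a union of fibers of $p$.

Let $\eta$ be the first Chern class of the determinant line bundle on $\mathrm{Gr}$ attached to the adjoint representation. This bundle is $T$-equivariant, and we normalize it to have weight $\iota(\lambda)$ at $t^\lambda K$.

Lusztig's action [L1] is defined on each parahoric Weyl group by pulling back the Springer action of the Levi quotient. We use four properties of it.

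**(F1)** For a component $c$ of $\mathrm{Fl}_\gamma$,
$$s[c]=\begin{cases}-[c]&\text{if }x_s|_c=0,\\ [c]+p^*p_*\operatorname{div}(x_s|_c)&\text{otherwise.}\end{cases}$$
Indeed, in semisimple rank one, $s-1$ is convolution with the component $\mathbb P^1\times\mathbb P^1$ of the Steinberg variety [CG, Chapter 3]. In particular, the action on top homology commutes with field automorphisms and with translation by $G(F)$.

**(F2)** Let $\mathrm{Gr}_{\gamma,N}=\{gK:\mathrm{Ad}(g)^{-1}\gamma\in N+t\mathfrak k\}$. The $\chi$-isotypic part of $H_*(\mathrm{Fl}_\gamma)$ comes from the homology of the preimage of $\mathrm{Gr}_{\gamma,\overline{\mathcal O}_\chi}$. This follows from the support statement in §2.1. The same holds for the other parahoric subgroups.

**(F3)** We have $H^2(\mathrm{Fl})=\mathfrak t^*\oplus\mathbb C\eta$. The group $W$ acts naturally on $\mathfrak t^*$ and fixes $\eta$. An element $\lambda\in\Lambda$ fixes $\mathfrak t^*$ and sends $\eta$ to $\eta+a\,\iota(\lambda)$, for a constant $a\neq0$. The maps $\mathrm{Sym}^kH^2(\mathrm{Fl})\to H^{2k}(\mathrm{Fl}_\gamma)$ are $\widetilde W$-equivariant.

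**(F4)** (Yun [Y1, Theorem 2].) Write $A_\gamma=\Lambda/(1-w)\Lambda$, where $w\in W$ is the type of the centralizer torus. Then $H_i(\mathrm{Fl}_\gamma)$ has a finite filtration, stable under $\widetilde W\times A_\gamma$, on whose graded pieces $\mathbb C[\Lambda]^W$ acts through the natural map to $\mathbb C[A_\gamma]$.

By (F4), $\Lambda$ acts unipotently on the coinvariants $H_i(\mathrm{Fl}_\gamma)_{A_\gamma}$. If $\gamma$ is elliptic, then $A_\gamma$ is finite and these coinvariants are exactly the generalized $1$-eigenspace of $\Lambda$.

### 2.3. Equivariant Chow groups

We write $A^T$ for equivariant Chow groups with complex coefficients [EG]. Besides homotopy invariance, excision and localization, we use two facts.

- Pushforward along a proper surjective $T$-map is surjective. This is the usual statement for rational Chow groups, applied to Borel constructions.
- If $B$ acts on a variety, its $T$-equivariant Chow group is generated over $S$ by the classes of $B$-stable subvarieties [Br, §6.1].

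## 3. Cycles on an affine Steinberg variety

Let $\mathrm{Gr}_n$ be the union of the $I$-orbits of dimension at most $n$. Put
$$X=\{(\xi,gK)\in\mathfrak u\times\mathrm{Gr}:\mathrm{Ad}(g)^{-1}\xi\in\mathfrak k\},\qquad \mathrm{pr}:X\to\mathfrak u .$$
The reduction of $\mathrm{Ad}(g)^{-1}\xi$ modulo $t$ is nilpotent. We call its orbit the *type* of the point. For a closed $G$-stable $N\subset\mathcal N$, let $X_{n,N}$ be the closed set of points over $\mathrm{Gr}_n$ whose type lies in $N$.

A *cylinder* in $\mathfrak u\times\mathrm{Gr}$ is the preimage of a closed subset of some $(\mathfrak u/\mathfrak a)\times\mathrm{Gr}_n$, where $\mathfrak a\subset\mathfrak u$ is a $T$-stable $\mathbb C[[t]]$-lattice. For example, $X_{n,N}$ is a cylinder. We use the same word for the analogous subsets of $\mathfrak u$, $\mathfrak k$ and $\mathfrak k\times\mathrm{Fl}$.

Divisors, Chow groups and dimensions of cylinders are always computed modulo a sufficiently small lattice. We put $\operatorname{codim}C=\dim(\mathfrak u/\mathfrak a)-\dim(C/\mathfrak a)$.

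Pushforward to $(\mathfrak u/\mathfrak a)\times\mathrm{Gr}_n$, followed by homotopy invariance, gives a map independent of $\mathfrak a$:
$$\mathrm{cl}:A^T(C)\to A^T(\mathrm{Gr}):=\varinjlim A^T(\mathrm{Gr}_n).$$
The group $\widetilde W$ acts on $A^T(\mathrm{Gr})$ by left translation, using representatives $\dot v\in t^\Lambda N_G(T)$.

By localization, the point classes $[t^\lambda K]$ are linearly independent over $S$. For a $W$-stable subspace $J\subset S$, put $J[\Lambda]=\bigoplus_\lambda J\cdot[t^\lambda K]$. This is a $\widetilde W$-submodule isomorphic to $\mathrm{Ind}_W^{\widetilde W}J$.

### 3.1. The operators $\sigma_s$

The group $P_s$ acts on $X\cap(\mathfrak u_s\times\mathrm{Gr})$ and preserves types. Let $C\subset X$ be an irreducible $I$-stable cylinder.

- If $x_s|_C=0$ and $C$ is $P_s$-stable, put $\sigma_sC=-2C$.
- If $x_s|_C\ne0$, write $\operatorname{div}(x_s|_C)=\sum a_DD$. Each $D$ is $I$-stable. Put
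$$\sigma_sC=\sum a_D\,\mu_*[P_s\times^ID],$$
where $\mu$ is the action map, which is proper.

In both cases $\sigma_sC$ is a cycle of the same codimension as $C$.

**Lemma 3.1.** $\mathrm{cl}(\sigma_sC)=(s-1)\,\mathrm{cl}(C)$.

*Proof.* Work modulo a $P_s$-stable lattice. Let $\alpha\in\mathfrak t^*$ be the weight of $\mathfrak u/\mathfrak u_s$. For a cylinder $D\subset\mathfrak u_s\times\mathrm{Gr}$, define $\mathrm{cl}_s(D)$ using $\mathfrak u_s$ in place of $\mathfrak u$. Then
$$\mathrm{cl}(D)=\alpha\,\mathrm{cl}_s(D),\qquad \mathrm{cl}_s(\dot sD)=s\,\mathrm{cl}_s(D).$$
In the first case these identities give $s\,\mathrm{cl}(C)=-\mathrm{cl}(C)$, as required.

In the second case, intersecting with $x_s=0$ gives $\mathrm{cl}(C)=\sum a_D\,\mathrm{cl}_s(D)$. On $P_s/I=\mathbb P^1$ we have $\alpha[\mathbb P^1]=[\dot sI]-[I]$. Pull this relation back to $P_s\times^ID$ and push it forward by $\mu$. We obtain
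$$\mathrm{cl}\big(\mu_*[P_s\times^ID]\big)=\alpha\,\mathrm{cl}_s\big(\mu_*[P_s\times^ID]\big)=(s-1)\,\mathrm{cl}_s(D).$$
Now sum over $D$. ∎

### 3.2. The Schubert stratification

From now on, $v\in\widetilde W$ is the shortest element of its coset $vW$. Then $v$ sends positive finite roots to positive affine roots. Hence
$$\mathfrak k\cap\mathrm{Ad}(\dot v)^{-1}\mathfrak u=\mathfrak n\oplus\mathfrak r_v,$$
where $\mathfrak r_v\subset t\mathfrak k$ has codimension $\ell(v)$.

Let $U_v\subset I$ be the usual $T$-stable unipotent group acting simply transitively on $I\dot vK/K$. The part of $X$ over this cell is isomorphic to $U_v\times\mathfrak n\times\mathfrak r_v$, via
$$(u,y,z)\mapsto\big(\mathrm{Ad}(u\dot v)(y+z),\,u\dot vK\big).\tag{3.1}$$
The type of this point is the orbit of $y$.

For a closed irreducible $B$-stable $V\subset\mathfrak n$, let $C_{v,V}$ be the closure of $U_v\times V\times\mathfrak r_v$. It is $I$-stable because $K\cap\dot v^{-1}I\dot v\subset I$. Its codimension equals that of $V$ in $\mathfrak n$.

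**Lemma 3.2.** *Suppose $v=sv'$ with $\ell(v)=\ell(v')+1$. Then $x_s$ is nonzero on $C_{v',V}$, and $\sigma_sC_{v',V}-C_{v,V}$ is a cycle over $\mathrm{Gr}_{\ell(v)-1}$.*

*Proof.* The affine root $\beta=v'^{-1}\alpha_s$ is positive and $v\beta$ is negative. So $\beta$ is not a finite root, and $\mathfrak r_{v'}=\mathfrak r_v\oplus\mathfrak g_\beta$.

In the coordinates (3.1) for $v'$, the function $x_s$ is the linear coordinate along $\mathfrak g_\beta$. Its divisor over this cell is therefore $D^\circ=U_{v'}\times V\times\mathfrak r_v$, with multiplicity one. The action maps $I\dot sI\times^ID^\circ$ isomorphically onto $U_v\times V\times\mathfrak r_v$. So the closure of $D^\circ$ contributes $C_{v,V}$.

The other components of the divisor lie over $\mathrm{Gr}_{\ell(v')-1}$. Their $P_s$-saturations lie over $\mathrm{Gr}_{\ell(v')}$. ∎

**Proposition 3.3.** $\mathrm{cl}\big(A^T(X_{n,N})\big)\subset J_N[\Lambda]$ *for all $n$ and $N$.*

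*Proof.* We use induction on $n$. By excision, (3.1) and §2.3, the $S$-module $A^T(X_{n,N})$ is generated by the image of $A^T(X_{n-1,N})$ and the classes of the $C_{v,V}$ with $\ell(v)=n$ and $V\subset\mathfrak n\cap N$.

If $n=0$, then $\mathrm{cl}(C_{1,V})=[V]\cdot[K]$, and $[V]\in J_N$.

If $n>0$, Lemmas 3.1 and 3.2 show that $\mathrm{cl}(C_{v,V})$ differs from $(s-1)\mathrm{cl}(C_{v',V})$ by the class of a cycle on $X_{n-1,N}$. Both lie in $J_N[\Lambda]$, by induction and because $J_N[\Lambda]$ is $\widetilde W$-stable. ∎

Fix $\mathcal O$ and write $d=d_{\mathcal O}$. By (3.1), an irreducible cylinder with types in $\overline{\mathcal O}$ has codimension at least $d$. Equality holds exactly for the $C_{v,V}$ with $V$ an orbital variety of $\mathcal O$. Call these the *basic* cylinders, and let $Z_{\mathcal O}$ be the vector space with this basis.

If $x_s$ vanishes on a basic $C$, then $P_sC=C$ by maximality of dimension. So every $\sigma_s$ is an operator on $Z_{\mathcal O}$.

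**Proposition 3.4.** *The map $\mathrm{cl}$ is an isomorphism $Z_{\mathcal O}\to E_{\mathcal O}[\Lambda]$. Hence $s\mapsto1+\sigma_s$ defines a $\widetilde W$-action, and $Z_{\mathcal O}\cong\mathbb C[\Lambda]\otimes E_{\mathcal O}$ is generated by the $C_{1,V}$.*

*Proof.* Let $Z_n$ be the span of the basic cylinders with $\ell(v)\le n$, and let $E_n=\bigoplus_{\ell(v)\le n}E_{\mathcal O}[\dot vK]$. These spaces have the same dimension, and $\mathrm{cl}(Z_0)=E_0$. We have
$$Z_n=Z_{n-1}+\sum_s\sigma_sZ_{n-1},\qquad E_n=E_{n-1}+\sum_s(s-1)E_{n-1},$$
the first by Lemma 3.2. Lemma 3.1 gives $\mathrm{cl}(Z_n)=E_n$ by induction. ∎

## 4. Passing to fibers

Put $Y=\{(\gamma,gI)\in\mathfrak k\times\mathrm{Fl}:\mathrm{Ad}(g)^{-1}\gamma\in\mathfrak u\}$. The space
$$\mathcal Z=\{(\gamma,g)\in\mathfrak k\times G(F):\mathrm{Ad}(g)^{-1}\gamma\in\mathfrak u\}$$
is an $I$-torsor over $Y$. It is also a $K$-torsor over $X$, via $(\gamma,g)\mapsto(\mathrm{Ad}(g)^{-1}\gamma,g^{-1}K)$. So irreducible $I$-stable cylinders $C\subset X$ correspond to irreducible $K$-stable cylinders $C^\dagger\subset Y$.

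The cylinder $C_{v,V}^\dagger$ is the closure of $K\cdot\big((V+\mathfrak r_v)\times\{\dot v^{-1}I\}\big)$. The orbit $K\dot v^{-1}I/I$ has dimension $\dim\mathcal B+\ell(v)$. Therefore, modulo $t^m\mathfrak k$,
$$\dim C_{v,V}^\dagger=\dim\mathcal B+\dim V+\dim(t\mathfrak k/t^m\mathfrak k).$$

Put $\overline\Omega=\overline{\mathcal O}+t\mathfrak k$. Since $\dim\mathcal B=d+\frac12\dim\mathcal O$, we obtain:

> (∗) Every irreducible cylinder in $Y$ over $\overline\Omega$ has dimension at most $\dim\overline\Omega+d$. Equality holds exactly for the $C^\dagger$ with $C$ basic.

These $C^\dagger$ cover the part of $Y$ over $\Omega$, so $Z_{\mathcal O}$ is the space described in §1.3.

If $x_s|_C\neq0$, then
$$(\sigma_sC)^\dagger=p^*p_*\operatorname{div}(x_s|_{C^\dagger}).\tag{4.1}$$
Indeed, the orders of vanishing on both sides can be computed on $\mathcal Z$. Moreover, the degree of $P_s\times^ID\to P_sD$ is the number of points in a general fiber of $p|_{D^\dagger}$, both being counted as zero when that fiber is infinite.

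For basic $C$, let $\Theta(C)\subset\overline\Omega$ be the image of $C^\dagger$. By properness it is an irreducible cylinder, defined over $\overline{\mathbb Q}$. Note that $\Theta(C_{1,V})=\overline\Omega$. By (4.1), every $C'$ occurring in $\sigma_sC$ satisfies
$$\Theta(C')\subset\Theta(C).\tag{4.2}$$

Generic points of irreducible cylinders over $\overline{\mathbb Q}$ are defined as in §1.3. They exist because $\mathbb C$ has infinite transcendence degree. A generic point of $\Theta(C)$ is regular semisimple, because every coset of $t^m\mathfrak k$ contains regular semisimple elements.

**Lemma 4.1.** *Let $\Theta=\Theta(C)$ for a basic $C$, and let $\gamma'$ be a generic point of $\Theta$. Put $k=d+\operatorname{codim}_{\overline\Omega}\Theta$. Let $Z(\Theta)$ be the span of the basic $C'$ for which $\Theta(C')$ does not strictly contain $\Theta$.*

*Then $Z(\Theta)$ is a submodule, $\dim\mathrm{Fl}_{\gamma'}=k$, and taking fibers defines a $\widetilde W$-map*
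$$\mathrm{res}_{\gamma'}:Z(\Theta)\to H_{2k}(\mathrm{Fl}_{\gamma'}).$$
*Its kernel is spanned by the $C'$ with $\Theta(C')\ne\Theta$. For $\Theta=\overline\Omega$ and $\gamma'=\gamma$, its image is $H_{2d}(\mathrm{Fl}_\gamma)^\Gamma$.*

*Proof.* The first claim follows from (4.2).

By (∗), $\dim\mathrm{Fl}_{\gamma'}\le k$. If $C'\in Z(\Theta)$ is basic and $\Theta(C')\neq\Theta$, its fiber over $\gamma'$ is empty. If $\Theta(C')=\Theta$, that fiber is reduced of pure dimension $k$, and its components form one Galois orbit. Distinct $C'$ give distinct orbits. This proves the claims about the dimension and the kernel.

Every $k$-dimensional component of $\mathrm{Fl}_{\gamma'}$ spreads out to a cylinder for which equality holds in (∗). So every Galois orbit of components arises, which gives the claim about the image.

Finally, divisors, proper pushforward and flat pullback commute with passage to a geometric generic fiber. Equivariance follows by comparing (4.1) with (F1). When $x_s|_{C'}=0$, the reflection $s$ acts by $-1$ on both sides. ∎

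In particular, a generic $\gamma\in\Omega$ has $d_\gamma=d$, as is known from [KL]. Orbits in $\partial\mathcal O$ have Springer fibers of dimension greater than $d$. Hence
$$\mathrm{Gr}_{\gamma,\partial\mathcal O}=\varnothing,\qquad \dim\mathrm{Gr}_{\gamma,\mathcal O}=0.\tag{4.3}$$

**Lemma 4.2.** *Suppose a $\widetilde W$-submodule $L\subset H_{2k}(\mathrm{Fl}_{\gamma'})$ contains the class of a nonzero effective cycle. Then $L$ has a finite-dimensional quotient on which $\Lambda$ acts unipotently and which contains the trivial $W$-module.*

*Proof.* Send $z\in L$ to the polynomial $x\mapsto\int_z(\eta+x)^k$ on $\mathfrak t^*$. By (F3) this map is equivariant, with $\Lambda$ acting through translations by a lattice that spans $\mathfrak t^*$.

The image is nonzero, because ample classes have positive degree on effective cycles. Taking repeated finite differences shows that the image contains the constants. ∎

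## 5. Proof of Theorem B

The elements of $\mathfrak k$ having a reduction type in $\partial\mathcal O$ form an increasing union of cylinders over $\overline{\mathbb Q}$, one for each $\mathrm{Gr}_n$. Also, $\Theta(C)$ and $\mathrm{pr}(C)$ meet the same $G(F)$-conjugacy classes. So the following conditions on a basic $C$ are equivalent, and they say that $C$ is deep:

- a generic point of $\Theta(C)$ has a reduction type in $\partial\mathcal O$;
- every point of $\Theta(C)$ has such a reduction type;
- $\mathrm{pr}(C)\subset\mathrm{pr}(X_{n,\partial\mathcal O})$ for some $n$.

By (4.2), the deep cylinders span a submodule $Z^{\rm deep}$. We have $M_{\mathcal O}=Z_{\mathcal O}/Z^{\rm deep}$.

**Step 1: a surjection $\widehat\Delta_{\mathcal O}\to\widehat M_{\mathcal O}$.**

Let $z\in Z_{\mathcal O}$ be $\chi$-isotypic, where $\mathcal O_\chi\subset\partial\mathcal O$. We claim that $z\in Z^{\rm deep}$.

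Suppose not. Among the non-deep cylinders occurring in $z$, choose $C$ with $\Theta=\Theta(C)$ maximal. No deep $C'$ has $\Theta(C')\supset\Theta$, so $z\in Z(\Theta)$. Let $\gamma'\in\Theta$ be generic. By Lemma 4.1, $\mathrm{res}_{\gamma'}(z)$ is a nonzero $\chi$-isotypic class. This contradicts (F2), since $\mathrm{Gr}_{\gamma',\partial\mathcal O}$ is empty.

Thus no such $\chi$ occurs in $M_{\mathcal O}$, or in $\widehat M_{\mathcal O}=\varprojlim M_{\mathcal O}/\mathfrak m^jM_{\mathcal O}$. Proposition 3.4 gives a surjection $\widehat S\otimes E_{\mathcal O}\to\widehat M_{\mathcal O}$. By Theorem 2.1(a), it factors through a surjection
$$\Phi:\widehat\Delta_{\mathcal O}\to\widehat M_{\mathcal O}.$$

**Step 2: a left inverse.**

Regard $\eta$ as an equivariant Chern class, and define
$$\Psi:Z_{\mathcal O}\to\widehat S,\qquad \Psi(z)=\int_{\mathrm{Gr}}\exp(\eta)\cap\mathrm{cl}(z).$$
If $\mathrm{cl}(z)=\sum f_\lambda[t^\lambda K]$ with $f_\lambda\in E_{\mathcal O}$, then
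$$\Psi(z)=\sum f_\lambda\exp\iota(\lambda).$$
So $\Psi$ is $\widetilde W$-equivariant and takes values in $\widehat J_{\overline{\mathcal O}}$.

Now let $C$ be deep. Choose $n$ such that $\mathrm{pr}(C)\subset R:=\mathrm{pr}(X_{n,\partial\mathcal O})$. The homogeneous terms of $\Psi(C)$ are the images in $A^T(\mathfrak u)=S$ of the classes
$$\tfrac1{j!}\,\mathrm{pr}_*(\eta^j\cap[C])\in A^T(R).$$

The map $X_{n,\partial\mathcal O}\to R$ is proper and surjective. So each of these classes equals $\mathrm{pr}_*(y)$ for some $y\in A^T(X_{n,\partial\mathcal O})$. Its image in $S$ is then $\int_{\mathrm{Gr}}\mathrm{cl}(y)$, which lies in $J_{\partial\mathcal O}$ by Proposition 3.3.

Hence $\Psi(Z^{\rm deep})\subset\widehat J_{\partial\mathcal O}$, and $\Psi$ induces an $\widehat S\rtimes W$-map
$$\widehat\Psi:\widehat M_{\mathcal O}\to\widehat\Delta_{\mathcal O}.$$
The composite $\widehat\Psi\Phi$ is the identity on the generating subspace $E_{\mathcal O}$, so it is the identity. Since $\Phi$ is surjective, it is an isomorphism. ∎

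## 6. Proof of Theorem A

Let $\gamma\in\Omega$ be generic, with reduction $e$. Put
$$H=H_{2d}(\mathrm{Fl}_\gamma),\qquad \overline H=H_{A_\gamma},\qquad Q=\overline H^{\,\Gamma}.$$
The space $\overline H$ is dual to $E_\gamma$. It has a finite basis given by the $A_\gamma$-orbits of components.

The group $\Gamma$ commutes with $\widetilde W$ and has finite orbits on components. By averaging, $Q$ is dual to $E_\gamma^\Gamma$, and $H^\Gamma\to Q$ is surjective.

By Lemma 4.1 and (4.3), $\mathrm{res}_\gamma$ induces a surjection $M_{\mathcal O}\to H^\Gamma$. By (F4), $\mathfrak m$ acts nilpotently on $Q$. Theorem B therefore gives a surjection
$$\widehat\Delta_{\mathcal O}\cong\widehat M_{\mathcal O}\twoheadrightarrow Q.\tag{6.1}$$
Since $Q\neq0$, it follows that $Q/\mathfrak mQ\cong E_{\mathcal O}$. In particular, $Q$ is indecomposable.

### 6.1. Proof of part (2)

Let $\mathcal O$ be distinguished. Then $\widehat M_{\mathcal O}\cong H_*(\mathcal B_e)^{A_e}$ contains the trivial $W$-module exactly once.

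We first show that every non-deep basic $C$ has $\Theta(C)=\overline\Omega$. Suppose instead that $\Theta=\Theta(C)\neq\overline\Omega$, and let $\gamma'\in\Theta$ be generic. Let $Z'$ be the submodule spanned by $Z^{\rm deep}$ and the basic $C'$ with $\Theta(C')\subset\Theta$.

By Lemma 4.1, $\mathrm{res}_{\gamma'}$ is defined on $Z'/Z^{\rm deep}$ and $\mathrm{res}_\gamma$ is defined on $Z_{\mathcal O}/Z'$. Both images contain nonzero effective cycles. By Lemma 4.2, the completions of $Z'/Z^{\rm deep}$ and of $Z_{\mathcal O}/Z'$ each contain the trivial $W$-module. Completion is exact on finitely generated $\mathbb C[\Lambda]$-modules, so $\widehat M_{\mathcal O}$ contains it twice. This is a contradiction.

Lemma 4.1 now gives $M_{\mathcal O}\cong H^\Gamma$.

Next, $\gamma$ is elliptic. Otherwise its centralizer contains a split torus, and hence a copy of $\mathbb C^\times$. By (4.3), this connected group fixes the base point of $\mathrm{Gr}_{\gamma,\mathcal O}$, so it lies in $K$. The kernel of $K\to G$ is pro-unipotent, so we obtain a nontrivial torus in $G_e$. This is impossible for distinguished $e$.

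Thus $H$ is finite-dimensional, and (F4) identifies $\widehat H$ with $\overline H$. Therefore
$$Q\cong\widehat{H^\Gamma}\cong\widehat M_{\mathcal O}\cong H_*(\mathcal B_e)^{A_e}.$$
Dualizing gives $E_\gamma^\Gamma\cong H_{\mathcal O}$.

Averaging over $\Gamma$ shows that $E_\gamma^\Gamma$ is a direct summand of $E_\gamma$. Its dimension is the number of components modulo $A_\gamma$ and $\Gamma$. Finally, $A_e$ acts on $\mathcal B_e$ as the reductive part of $G_e$, and $\dim H_{\mathcal O}$ is the Euler characteristic of $\mathcal B_e/A_e$ because odd cohomology vanishes. ∎

**Remark.** For distinguished $\mathcal O$, genericity can be replaced by a Zariski open condition. By the proof of Lemma 3.2, if $\mathrm{Fl}_{\gamma'}$ meets an orbit $K\dot v^{-1}I/I$ with $\ell(v)=n>0$, then it meets one with $\ell(v)=n-1$. The generic fiber is projective, so for some $n$ it misses all orbits with $\ell(v)=n$. The same then holds on a dense open subset of $\Omega$, over which the fibers form a projective family. After shrinking this subset, the theorem holds at each of its points, with $\Gamma$ replaced by the fundamental group.

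### 6.2. Proof of part (1)

Now let $\mathcal O$ be arbitrary. Let $\Pi$ be the finite group of all permutations of the basis of $\overline H$ that commute with $\widetilde W$. It contains the image of $\Gamma$. So $\overline H^{\,\Pi}$ is a nonzero direct summand of the indecomposable module $Q$, and hence
$$\overline H^{\,\Pi}=Q.\tag{6.2}$$

**Claim.** *Every component $c$ of $\mathrm{Fl}_\gamma$ lying over a point of $\mathrm{Gr}_{\gamma,\mathcal O}$ is $\Pi$-conjugate to a component of the fiber $\mathcal B_e$ over the base point.*

Let $C$ be the basic cylinder whose fiber over $\gamma$ contains $c$. Choose $g$ with $gI\in c$ such that $(\gamma,g)$ is a generic point of the preimage of $C^\dagger$ in $\mathcal Z$. Then $\xi=\mathrm{Ad}(g)^{-1}\gamma$ is a generic point of $\mathrm{pr}(C)$, and $\xi\in(\mathfrak n\cap\mathcal O)+t\mathfrak k$.

The fiber of $C$ over $\xi$ lies in $g^{-1}\mathrm{Gr}_{\gamma,\overline{\mathcal O}}$, so it is finite by (4.3). Thus $\mathrm{pr}(C)$ has codimension $d$ in $\mathfrak u$. It follows that $\mathrm{pr}(C)=V+t\mathfrak k$ for an orbital variety $V$ of $\mathcal O$.

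Consequently $\mathrm{Ad}(h)\xi$ is generic in $\Omega$ for a suitable $h\in G$. Choose $\tau\in\operatorname{Aut}(\mathbb C/\overline{\mathbb Q})$ carrying it to $\gamma$. The map $y\mapsto\tau(hg^{-1}y)$ permutes the components of $\mathrm{Fl}_\gamma$ and normalizes $A_\gamma$. It commutes with $\widetilde W$ by (F1), and it sends $c$ into $K/I$. This proves the claim.

Let $Q_{\mathcal O}$ be the sum of the $\chi$-isotypic components of $Q$ with $\mathcal O_\chi=\mathcal O$. By (F2) and (4.3), it lies in the span of the $\Gamma$-averages of the components over $\mathrm{Gr}_{\gamma,\mathcal O}$. By (6.2), these are also their $\Pi$-averages. By the claim, they are averages of components of $\mathcal B_e$, hence multiples of the classes $\mathrm{res}_\gamma(C_{1,V})$.

So $Q_{\mathcal O}$ is the single generating copy of $E_{\mathcal O}$, and $Q_{\mathcal O}\cap\mathfrak mQ=0$. By Theorem 2.1(b), the surjection (6.1) factors through $H_*(\mathcal B_e)^{A_e}$. Dualizing gives $E^\Gamma_\gamma\hookrightarrow H_{\mathcal O}$.

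Degrees of line bundles are Galois invariant, so $E'_\gamma\subset E_\gamma^\Gamma$. By (F3), $E'_\gamma$ is generated as a $\widetilde W$-module by the $W$-invariant vector $\eta^d$. This vector is nonzero, because ample classes show that $E'_\gamma\neq0$. Its image in $H_{\mathcal O}$ is therefore a nonzero multiple of $1$. The submodule generated by $1$ is $H'_{\mathcal O}$, so $E'_\gamma$ maps isomorphically onto $H'_{\mathcal O}$. ∎

## 7. Both conditions in Theorem A(2) are needed

**Monodromy.** Let $\mathcal O$ be the distinguished orbit $F_4(a_2)$. The type $w$ of a generic lift has characteristic polynomial $(x^2-x+1)^2$ [Sp]. So $A_\gamma=1$, and $E_\gamma$ surjects onto $H^{2d}(\mathcal B_e)$.

This last space contains the Springer representation attached to the nontrivial character of $A_e=\mathbb Z/2$, which does not occur in $H_{\mathcal O}$. Thus $E_\gamma\not\cong H_{\mathcal O}$.

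**Distinguished orbits.** Let $G=G_2$ and let $e$ be a short root vector. Then $d=2$ and $A_e=1$. The module $H_{\mathcal O}$ is induced from the trivial character of a short reflection [AL]. So it contains the character $\varepsilon$ equal to $1$ on short reflections and $-1$ on long ones.

Suppose that $\varepsilon$ occurred in $E_\gamma$ for a generic lift $\gamma$. Since $\Lambda$ acts unipotently, the sign character of the parahoric Weyl group of type $A_2$ would then occur in $E_\gamma$. By (F2), $\mathrm{Fl}_\gamma$ would contain the three-dimensional flag variety of $\mathrm{SL}_3$. This contradicts $d_\gamma=2$.

So for general orbits, $H'_{\mathcal O}$ cannot be replaced by $H_{\mathcal O}$ in Yun's theorem.

## 8. A complement for arbitrary $\gamma$

Let $\gamma$ be any regular semisimple, topologically nilpotent element. The fibers of the projections $\mathrm{Fl}_\gamma\to G(F)/P$, for parahoric subgroups $P\supset I$, are classical Springer fibers. Let $\mathfrak j_\gamma\subset S$ be the largest $W$-stable ideal that restricts to zero in the cohomology of all these fibers.

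**Proposition C.** *There is a surjection of $\widetilde W$-modules $E'_\gamma\to S/\mathfrak j_\gamma$.*

Taking $P=K$ shows that $S/\mathfrak j_\gamma$ surjects onto $H'_{\mathcal O}$ for every reduction type $\mathcal O$. So the proposition contains Yun's bound. The proof is a short adaptation of his argument.

*Proof.* Put $D=d_\gamma$. Yun [Y2] constructs an increasing filtration $P_\bullet$ on the pure part $H_{\rm pur}$ of $H^*(\mathrm{Fl}_\gamma)^{A_\gamma}$, compatible with the grading, such that:

- $S^j\eta^i$ maps into $P_{j+2i}$;
- $P_{j-1}H_{\rm pur}^{2j}=0$;
- $\eta^{D-j}:\mathrm{gr}^P_j\to\mathrm{gr}^P_{2D-j}$ is bijective for $0\le j\le D$.

Let $R$ be the image of $S$ in $H_{\rm pur}$. Send $f\in R$ to the degree $2D$ part of $f\exp\eta$. This is a surjection $R\to E'_\gamma$. By (F3), it is $\widetilde W$-equivariant after rescaling $\iota$.

It is also injective. If $f_j$ is the lowest nonzero homogeneous term of $f$, then the image of $f$ has nonzero class $f_j\eta^{D-j}/(D-j)!$ in $\mathrm{gr}^P_{2D-j}$.

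Finally, classical Springer fibers have pure cohomology [DLP]. So the $W$-stable ideal $\ker(S\to R)$ is contained in $\mathfrak j_\gamma$. ∎

This bound can be strictly larger than Yun's. In $G_2$, let $\gamma$ be general in the pro-nilpotent radical of the parahoric subalgebra of type $A_2$. The product of the three positive long roots is nonzero on the corresponding flag variety, so $\varepsilon$ occurs in $S/\mathfrak j_\gamma$.

On the other hand, $\varepsilon$ occurs in $H^*(\mathcal B)$ only in degree $6$. The only nonzero orbit with $d_{\mathcal O}\ge3$ is the minimal one. Its cohomology is induced from the trivial character of a long reflection, so it does not contain $\varepsilon$. The zero orbit is not a reduction type, because the Killing form $(\gamma,\gamma)$ has valuation $1$. Hence $\varepsilon$ occurs in $H'_{\mathcal O}$ for no reduction type $\mathcal O$ of $\gamma$.
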